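\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Second Term in the de Bruijn--Erd\H os Theorem \\ for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cp(n,r)$ be the least number of proper subsets of $[n]$ such that every $r$-set lies in exactly one of them. For fixed $r$, a theorem of Alon, Mellinger, Mubayi and Verstra\"ete gives $\cp(n,r)\ge n^{r/2}-\frac{r(r-2)}{2}n^{(r-1)/2}-O(n^{r/2-1})$. We improve this for every $r\ge3$ to
\[ \cp(n,r)\ge n^{r/2}-\frac{r(r-3)}{2}\,n^{(r-1)/2}-O(n^{r/2-1}). \]
For $r=3$ this says that $\cp(n,3)\ge n^{3/2}-O(\sqrt n)$, which is best possible up to the implied constant. We also show that $\cp(n,3)=q^3+O_\eps(q)$ whenever $q$ is a prime power and $(q-1)^2+\eps q\le n\le q^2+1$.

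The main ingredient is a stable form of Hughes' theorem that a projective plane of large order cannot be extended. The conjecture that $\cp(n,r)\sim n^{r/2}$ remains open for $r\ge4$.
\end{abstract}

\section{Introduction}

De Bruijn and Erd\H os~\cite{dBE} proved that at least $n$ smaller complete graphs are needed to partition the edges of $K_n$. We study the same question for complete hypergraphs.

\medskip\noindent{\bf Definition.}
Let $n>r\ge2$. A \emph{clique partition} of $\binom{[n]}{r}$ is a family of proper subsets of $[n]$, called \emph{cliques}, each of size at least $r$, such that every $r$-set lies in exactly one clique. Let $\cp(n,r)$ be the minimum number of cliques in such a partition.
\medskip

Hartman, Mullin and Stinson~\cite{HMS} proved that
\begin{equation}\label{hms}
\cp(q^2+1,3)=q^3+q\qquad\text{for every prime power }q\ge3,
\end{equation}
the optimal partitions being the inversive planes. They also determined $\cp(n,3)$ for $n$ close to these values. The best general bound we know of is due to Alon, Mellinger, Mubayi and Verstra\"ete~\cite{AMMV}. If the real number $q>0$ is defined by $n=q^2+q+r-1$, then
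\begin{equation}\label{old}
\cp(n,r)\ge\frac{\binom nr}{\binom{q+r-1}{r}}
=n^{r/2}-\frac{r(r-2)}{2}\,n^{(r-1)/2}+O(n^{r/2-1}).
\end{equation}
They conjectured that $\cp(n,r)\sim n^{r/2}$ for every fixed $r$. If they are right, only the lower order terms of (\ref{old}) can be improved.

\subsection{New lower bounds}

For each $r\ge3$, it is shown in~\cite{AMMV} that the bound (\ref{old}) is attained only finitely often. That argument rests on divisibility, and it gains at most one clique. Our main theorem gains $(r/2+o(1))n^{(r-1)/2}$ cliques.

\begin{theorem}\label{main}
For every fixed $r\ge3$,
\[ \cp(n,r)\ge n^{r/2}-\frac{r(r-3)}{2}\,n^{(r-1)/2}-O(n^{r/2-1}). \]
In particular, $\cp(n,3)\ge n^{3/2}-O(\sqrt n)$.
\end{theorem}

By (\ref{hms}), we have $\cp(n,3)=n^{3/2}-(\frac12+o(1))\sqrt n$ infinitely often. So for $r=3$ the error term has the right order. For most $n$ the next theorem is stronger still, since it allows $\sqrt n$ to be rounded up to an integer.

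\begin{theorem}\label{step}
Fix $r\ge3$ and $\eps>0$. If $q$ is a large integer and $n\ge q^2+\eps q$, then
\[ \cp(n,r)\ge (q+1)^r-\frac{r(r-3)}{2}(q+1)^{r-1}-O_{r,\eps}(q^{r-2}). \]
\end{theorem}

The function $\cp(n,r)$ is non-decreasing in $n$. Indeed, deleting a point from a clique partition leaves a clique partition, unless the remaining points form a clique. In that case the partition has $1+\binom{n-1}{r-1}\ge\cp(n-1,r)$ cliques. Thus Theorem~\ref{step} and (\ref{hms}) give the following.

\begin{corollary}
Fix $\eps>0$. If $q$ is a prime power and $(q-1)^2+\eps q\le n\le q^2+1$, then $\cp(n,3)=q^3+O_\eps(q)$.
\end{corollary}

\subsection{Near-extensions of projective planes}

Both theorems reduce to the case $r=3$. The difficulty lies in the range $q^2+1<n\le q^2+q+2$ with $q$ even. There a Steiner $(q^2+q+2,q+2,3)$-system, that is, an extension of a projective plane of order $q$, would give a partition with only $q^3+O(q)$ cliques. Hughes~\cite{Hu} observed that such a system can exist only if $q+2$ divides $12$. This says nothing about partitions which merely resemble an extension, and we must exclude those as well.

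A clique partition of the pairs of a set is called a \emph{linear space}, and its cliques are called \emph{lines}. If $P$ is a clique partition of $\binom{[n]}3$, then the \emph{link} $P_x=\{B\setminus\{x\}:x\in B\in P\}$ is a linear space. Given $q$, we call $x$ \emph{planar} if $P_x$ is obtained from a projective plane of order $q$ by deleting points.

\begin{theorem}\label{stable}
There is $\gamma>0$ such that the following holds for all large integers $q$. If $q^2+3\le n\le q^2+q+2$, then every clique partition of $\binom{[n]}3$ has more than $\gamma q^2$ points which are not planar.
\end{theorem}

\subsection{Organization}

In Section~2 we study linear spaces with few lines. In Section~3 we deduce that almost all points of a small clique partition are planar. Theorem~\ref{stable} is proved in Section~4, and Theorems~\ref{main} and~\ref{step} in Section~5. From now on $q$ is an integer, large in terms of all constants.

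\section{Linear spaces with few lines}

We begin with a standard inequality, often called Corr\'adi's lemma.

\begin{lemma}\label{count}
Suppose that $a\ge1$ sets have average size at least $k\ge1$, and that any two share at most one element. If their union has at most $\ell$ elements, then
\[ \ell\ge\frac{ak^2}{a+k-1}\qquad\text{and}\qquad k\le\sqrt\ell+\frac{\ell}{a}. \]
\end{lemma}

\begin{proof}
We may assume that the average is exactly $k$. If $d(w)$ counts the sets containing $w$, then $\sum d(w)=ak$ and $\sum d(w)^2\le ak+a(a-1)$. The Cauchy--Schwarz inequality gives the first bound. It implies $k^2\le\ell+\ell k/a$, and hence the second.
\end{proof}

We also use the lemma dually, regarding a point as a set of lines through it.

Totten~\cite{To} (see also Fowler~\cite{Fo}) classified the linear spaces with $v$ points and $\rho$ lines such that $(\rho-v)^2\le v$. Apart from near-pencils and one space on six points, there are two kinds. The first is a projective plane of some order $s$ with at most $s+1$ points deleted. The second is an affine plane of order $s$ with at most $s+1$ points at infinity, on which a near-pencil or a projective plane is placed. The second kind has $\rho=v+s$. We need only the following consequence.

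\begin{theorem}[Totten]\label{totten}
Let $q^2+2\le v\le q^2+q+1$. A linear space with $v$ points and fewer than $v+q$ lines is either a near-pencil or a projective plane of order $q$ with $q^2+q+1-v$ points deleted.
\end{theorem}

\subsection{Regular and irregular lines}

For the rest of this section, consider a linear space with $v=q^2+u$ points, where $2\le u\le q+1$, and with $\rho$ lines, \emph{each of size at most $q+1$}. Put $t(L)=q+1-|L|$, and call a line $L$ \emph{full} if $t(L)=0$.

Every point lies on at least $(v-1)/q>q$ lines. Write $q+1+e(w)$ for the number of lines through $w$, so that $e(w)\ge0$. Since these lines partition the other points,
\begin{equation}\label{tsum}
\sum_{L\ni w}t(L)=q+1-u+q\,e(w).
\end{equation}
Call $w$ \emph{tight} if $e(w)=0$. A line is \emph{regular} if it contains a tight point, and \emph{irregular} otherwise. Let $g$ be the number of tight points, $\ell=v-g$ the number of other points, and $i$ the number of irregular lines. We assume that $g\ge1$.

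By (\ref{tsum}), a tight point lies on at least $u\ge2$ full lines. If a tight point is off a full line $F$, then all $q+1$ lines through it meet $F$. Hence \emph{every regular line meets every full line}.

A point which is not tight is off some full line. It follows that every point lies on at most $q+1$ regular lines. Counting the regular lines through the points of one regular full line, we find at most $q^2+q+1$ in all. Together with Lemma~\ref{count}, this gives
\begin{equation}\label{reg}
(q+1)^2\Bigl(1-\frac qg\Bigr)\le\rho-i\le q^2+q+1.
\end{equation}

The next lemma is a rank argument in the spirit of Fisher's inequality. For earlier work on linear spaces with few lines, including algebraic methods, see~\cite{EFSW,EMSS}.

\begin{lemma}\label{rank}
For every $\varphi>0$ there is $A=A(\varphi)\ge1$ such that, if there are at least $\varphi q^2$ regular full lines, then $\ell\le A(i+q)$.
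\end{lemma}

\begin{proof}
Let $\cF$ be the set of regular full lines, and write $e(S)=\sum_{w\in S}e(w)$. Any two members of $\cF$ meet. If $F\in\cF$ and $w\notin F$, then exactly $e(w)$ lines through $w$ miss $F$, and these are all irregular. Hence for all $F,F'\in\cF$,
\[ \#\{\text{irregular lines missing $F$ and meeting $F'$}\}=e(F')-e(F\cap F'). \]
As a matrix indexed by $\cF\times\cF$, the left side has rank at most $i$. So the matrix $(e(F\cap F'))$ has rank at most $i+1$. It equals $N^{\mathsf T}EN$, where $N$ is the incidence matrix of the non-tight points and $\cF$, and $E$ is diagonal with positive entries. Therefore $N$ has rank at most $i+1$.

Let $d(w)\le q+1$ be the number of members of $\cF$ through $w$, and put $p=|\cF|/(q+1)\ge\varphi q/2$. We have $\sum d(w)=(q+1)|\cF|$ and $\sum d(w)^2=|\cF|^2+q|\cF|$. As $v\le(q+1)^2$, it follows that
\[ \sum_w(d(w)-p)^2\le q|\cF|. \]
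So at most $16q/\varphi$ points have $d(w)<p/2$.

Let $U$ be the set of non-tight points with $d(w)\ge p/2$. If $U\ne\emptyset$, let $H$ be the Gram matrix of the corresponding rows of $N$. Its diagonal entries lie between $\varphi q/4$ and $q+1$, and its other entries are $0$ or $1$. Thus
\[ i+1\ge\operatorname{rank}H\ge\frac{(\operatorname{tr}H)^2}{\operatorname{tr}H^2}
\ge\frac{|U|\varphi^2q^2/16}{(q+1)^2+|U|}\ge\frac{\varphi^2|U|}{128}. \]
Since $\ell\le|U|+16q/\varphi$, the lemma follows.
\end{proof}

When $u=o(q)$, there may be too few full lines for Lemma~\ref{rank} to apply. We get around this by showing that one long irregular line forces many full lines.

\begin{lemma}\label{short}
For every $0<\theta\le1$ there is $i_0$ such that, if $i\ge i_0$ and $i,u\le\theta^2q/16$, then the irregular lines have average size at most $\theta q$.
\end{lemma}

\begin{proof}
We may assume that some irregular line $M$ has more than $\theta q$ points. At least $\theta q-i\ge\theta q/2$ of them lie on no other irregular line. Such a point $w$ is not tight, so it lies on exactly $q+1$ regular lines and $e(w)=1$. By (\ref{tsum}),
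\[ \sum_{L\ni w,\ L\ne M}(t(L)-1)=|M|-u-1\ge\theta q/2. \]
Different points $w$ give disjoint sets of lines. So the positive terms of $\sum_L(t(L)-1)$ add up to at least $\theta^2q^2/4$. On the other hand, (\ref{reg}) gives
\[ \sum_L(t(L)-1)=q\rho-\sum_L|L|\le q(q^2+q+1+i)-(q+1)(q^2+u)\le qi. \]
The negative terms equal $-1$ and come from the full lines. Hence there are at least $\theta^2q^2/4-qi-i\ge\theta^2q^2/8$ regular full lines.

Lemma~\ref{rank} now gives $\ell\le2Aq$, where $A=A(\theta^2/8)$. The irregular lines contain only non-tight points, so by Lemma~\ref{count} their average size is at most $\sqrt{2Aq}+2Aq/i$. Thus $i_0=4A/\theta$ suffices.
\end{proof}

\section{Small clique partitions of $\binom{[n]}3$}

In this section $n=q^2+u+1$ with $2\le u\le q+1$, and $P$ is a clique partition of $\binom{[n]}3$ with $|P|\le(q+1)^3$. Let $\rho(x)=|P_x|$. Call a pair of points \emph{tight} if it lies in at most $q+1$ cliques, and let $g(x)$ be the number of tight pairs containing $x$. We record three facts.

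\begin{itemize}
\item[(a)] \emph{Either $x$ is planar and $\rho(x)=q^2+q+1$, or $\rho(x)\ge q^2+q+u$.}

The pairs of a clique $B$, together with a fixed point outside $B$, determine distinct cliques. So $\binom{|B|}2\le|P|$, and $|B|=O(q^{3/2})$. In particular no link is a near-pencil, and Theorem~\ref{totten} applies.

\item[(b)] \emph{If $\rho(x)\le2q^2$ and $g(x)\ge2q$, then all lines of $P_x$ have at most $q+1$ points.}

The points off a line of size $k=O(q^{3/2})$ each lie on at least $k$ lines. Lemma~\ref{count} gives $\rho(x)\ge(1-o(1))k^2$, so $k<2q$. Hence some point off the line forms a tight pair with $x$, and $k\le q+1$.

\item[(c)] \emph{If $K$ is fixed and $g(x)<Kq$, then $\rho(x)\ge q^2+3q-O_K(1)$.}

At least $q^2-Kq$ points of $P_x$ lie on at least $q+2$ lines each, so this follows from Lemma~\ref{count}.
\end{itemize}

In the situation of (b), the results of Section~2.1 apply to $P_x$, with $g=g(x)$. If moreover $x$ is not planar, then (a) and (\ref{reg}) give
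\begin{equation}\label{ilow}
i\ge u-1.
\end{equation}

\subsection{Counting the cliques}

Let $\sigma(k)=(k-q)^2(k+2q)$, and define the \emph{surplus} of $x$ by
\[ s(x)=\rho(x)-q^2-q+\frac1{3q^2-1}\sum_{L\in P_x}\frac{\sigma(|L|)}{|L|+1}. \]
By (a), we have $s(x)\ge\rho(x)-q^2-q\ge0$. With $c=2q^3+3q^2-1$,
\[ \sigma(k)=(k+1)k(k-1)-(3q^2-1)(k+1)+c. \]
Put $k=|B|-1$ and sum over $B\in P$. This yields
\[ c|P|=(3q^2-1)\sum_xs(x)+n\bigl[(3q^2-1)(q^2+q)-(n-1)(n-2)\bigr]. \]
The last term equals $n[qc-2uq^2-u(u-1)]=q^3c+O(q^4)$. As $|P|\le(q+1)^3$, we conclude, with absolute implied constants, that
\begin{equation}\label{size}
\sum_xs(x)=O(q^3)\qquad\text{and}\qquad |P|=q^3+\frac3{2q}\sum_xs(x)+O(q).
\end{equation}

A line of size $k\le q/2$ contributes at least $q/(9k)$ to the last term of $s(x)$. If $i$ lines of $P_x$ have average size at most $\kappa\le q/4$, then at least half of them have size at most $2\kappa$. In that case
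\begin{equation}\label{cost}
s(x)\ge\frac{iq}{36\kappa}.
\end{equation}

\subsection{Almost all points are planar}

\begin{lemma}\label{bigu}
Fix $0<\eps\le1$ and let $u=\lceil\eps q\rceil$. Then either $|P|\ge(q+1)^3-O_\eps(q)$, or all but $O(q^{7/4})$ points are planar.
\end{lemma}

\begin{proof}
Let $A=A(\eps^2/2)$ be given by Lemma~\ref{rank}, and put $K=20A$. Call $x$ \emph{rich} if $\rho(x)\le q^2+q^2/K$ and $g(x)\ge Kq$.

Suppose that $x$ is rich, so that (b) applies. Each tight point of $P_x$ lies on at least $\eps q$ full lines. By Lemma~\ref{count}, there are at least $\eps^2q^2/2$ regular full lines, and so
\begin{equation}\label{ell}
\ell\le A(i+q).
\end{equation}
By (\ref{reg}) we have $i\le2q^2/K$. Hence $\ell\le q^2/10+Aq$, and $g(x)\ge3n/4$ for every rich $x$.

By (c), a point which is not rich has surplus at least $2q-O_\eps(1)$. If there are at most $2Kq$ rich points, then (\ref{size}) gives $|P|\ge q^3+3q^2-O_\eps(q)$, as required. So assume that there are more. By averaging, at least $n/2$ points $y$ form a tight pair with at least half of the rich points. These points satisfy $g(y)\ge Kq$.

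Call $x$ \emph{cheap} if $s(x)\le q^{5/4}$. By (\ref{size}), all but $O(q^{7/4})$ points are cheap. We claim that a cheap point $x$ with $g(x)\ge Kq$ is planar.

Such a point is rich, so $g(x)\ge3n/4$, and (\ref{reg}) gives $i=O(q^{5/4})$. Suppose that $x$ is not planar. Then $i\ge\eps q-1$ by (\ref{ilow}), and so $\ell=O_\eps(i)$ by (\ref{ell}). By Lemma~\ref{count}, the irregular lines have average size $O_\eps(\sqrt i)=o(q)$. Now (\ref{cost}) gives $s(x)=\Omega_\eps(q\sqrt i)=\Omega_\eps(q^{3/2})$. This contradiction proves the claim.

It follows that at least $n/3$ points are planar. Every pair containing a planar point is tight, so $g(x)\ge Kq$ for all $x$. By the claim, every cheap point is planar.
\end{proof}

\begin{lemma}\label{smallu}
For every $0<\gamma<1$ there are $\eps>0$ and $u_0$ such that, if $u_0\le u\le\eps q$ and $|P|\le q^3+2uq$, then all but at most $\gamma q^2$ points are planar.
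\end{lemma}

\begin{proof}
Put $K=2/\gamma$ and $\theta=1/(100K)$, and take $\eps$ small and $u_0$ large in terms of $K$. By (\ref{size}) we have $\sum s(x)\le2uq^2$. So it suffices to show that every $x$ with $s(x)\le Ku$ is planar.

For such an $x$ we have $\rho(x)\le q^2+q+Ku\le q^2+2q$. By (c), $g(x)\ge2q$, so (b) applies. Let $F$ be a full line of $P_x$. At least $q^2+q+1$ lines meet $F$, counting $F$ itself, so at most $Ku-1$ lines miss it. Every non-tight point lies on one of these lines or on $F$. Hence $g(x)\ge q^2-2Kuq$, and (\ref{reg}) gives
\[ \rho(x)-i\ge(q+1)^2-(q+3)(1+4Ku/q)\ge q^2+q-2-5Ku. \]
Thus $i\le8Ku$.

If $x$ is not planar, then also $i\ge u-1$ by (\ref{ilow}). Lemma~\ref{short} and (\ref{cost}) then give $s(x)\ge(u-1)/(36\theta)>Ku$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{stable}}

Suppose that the theorem is false. Then there is a sequence of partitions $P$, with $q\to\infty$ and $q^2+3\le n\le q^2+q+2$, in which the set $G$ of planar points has size $n-o(q^2)$. We shall build a Steiner $(q^2+q+2,q+2,3)$-system from $P$.

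Let $m=q^2+q+2-n$, so that $0\le m\le q-1$. For $x\in G$, the link $P_x$ is a projective plane $\Pi_x$ with a set $Z_x$ of $m$ points deleted. Every line keeps at least two points, so we may identify the lines of $\Pi_x$ with the cliques through $x$. A clique avoiding $x$ has no three points collinear in $\Pi_x$.

Call a clique $B$ \emph{good} if it meets $G$, and put $t(B)=q+2-|B|$. For each $x\in B\cap G$, this is the number of points of $Z_x$ on the line $B$.

We use two facts about a projective plane of order $q$. A \emph{tangent} of a set is a line meeting it exactly once.

\begin{itemize}
\item[(F1)] Let $S$ be a set of $q+2$ points. The number of tangents at a point $w\in S$ is $\sum(|L\cap S|-2)$, summed over the lines $L\ni w$ with $|L\cap S|\ge3$. So $S$ has no tangent if and only if no three of its points are collinear. In that case $q$ is even, since the lines through an outside point split $S$ into pairs.

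\item[(F2)] (Qvist~\cite{Qv}.) Let $q$ be even, and let $S$ be a set of $q+1$ points, no three collinear. Then the tangents of $S$ are exactly the $q+1$ lines through one point, its \emph{nucleus}.
\end{itemize}

Since $m<q+1$, some good clique has $t=0$. Viewing it in the plane of a planar point outside it, we see from (F1) that $q$ is even.

\subsection{Restoring the deleted points}

Our first task is to identify the sets $Z_x$ with one another. For a good clique $E$ with $t(E)=1$, let $\cZ(E)$ consist of $E$ and all good cliques $B$ with $|B\cap E|=1$. We call such a family a \emph{virtual point}.

\begin{lemma}\label{glue}
For every virtual point $\cZ$ and every $x\in G$, the members of $\cZ$ through $x$ are exactly the lines of $\Pi_x$ through one point $\cZ_x\in Z_x$. For each $x\in G$, the map $\cZ\mapsto\cZ_x$ is a bijection from the set of virtual points onto $Z_x$.
\end{lemma}

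\begin{proof}
Let $\cZ=\cZ(E)$. We first check that no $F\in\cZ$ has $t(F)=0$. Take $y\in E\cap G$. If $y\in F$, then the lines $E$ and $F$ of $\Pi_y$ meet outside $Z_y$, so $|E\cap F|=2$. If $y\notin F$, then $E$ is a tangent of $F$ in $\Pi_y$, contrary to (F1).

If $x\in E$, then the first assertion holds with $\cZ_x$ the point of $Z_x$ on $E$. If $x\notin E$, then by (F2) the members of $\cZ$ through $x$ are the lines through the nucleus of $E$ in $\Pi_x$. Each of these $q+1$ lines meets $Z_x$, and $|Z_x|<q+1$. So the nucleus lies in $Z_x$.

Every point of $Z_x$ lies on a line containing no other point of $Z_x$. Hence the map is onto, and it remains to show that there are at most $m$ virtual points.

Let $\cZ\ne\cZ'$ and $S=\{x\in G:\cZ_x=\cZ'_x\}$. Since all their members are good, $S\ne G$. For $y\in G\setminus S$, exactly one clique $C_y$ through $y$ belongs to both families. For $x\in S$, the member of $\cZ$ through $x$ and $y$ belongs to both, so $S\subseteq C_y$. If $S$ had two points, then every $C_y$ would be the unique member of $\cZ$ through these two points. This clique would contain $G$, which is impossible. So $|S|\le1$.

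Now suppose that there are $m+1$ distinct virtual points. At each $x\in G$ two of them agree. Hence $|G|\le\binom{m+1}2<q^2/2$, a contradiction.
\end{proof}

Let $X$ consist of $[n]$ and the $m$ virtual points, so that $|X|=q^2+q+2$ and $|X\setminus G|=o(q^2)$. Add to each good clique the virtual points to which it belongs, and call the resulting sets \emph{blocks}. By Lemma~\ref{glue}, each block has $q+2$ points, and the following hold.

\begin{itemize}
\item[(B1)] For every $x\in G$, the blocks through $x$, with $x$ removed, are the lines of a projective plane $\Pi_x$ on $X\setminus\{x\}$.
\item[(B2)] Two distinct blocks share at most two points of $[n]$.
\end{itemize}

By (B1), two distinct blocks with a common planar point share exactly two points. We continue to write $t(B)$ for the number of virtual points of a block $B$.

\subsection{Intersections of blocks}

\begin{lemma}\label{even}
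Any two distinct blocks share either $0$ or $2$ points.
\end{lemma}

\begin{proof}
Call a block \emph{odd} if it meets some block in an odd number of points. By (B1) and (F1), it suffices to show that there are no odd blocks.

Put $\eta=10^{-6}$. Call a block $B$ \emph{light} if $|B\setminus G|\le\eta q$, and \emph{heavy} otherwise. Since $|X\setminus G|=o(q^2)$, Lemma~\ref{count} shows that each $x\in G$ lies on $o(q)$ heavy blocks.

\medskip\noindent\emph{Step 1: tangents at virtual points.}
Let $D$ be an odd block, and let $x\in G$ lie on a block meeting $D$ oddly. Then $x\notin D$, and by (F1) the set $D$ has a tangent in $\Pi_x$. As $|D|$ is even, each of the $q$ points of this tangent outside $D$ lies on another line meeting $D$ oddly. Therefore
\begin{equation}\label{oddlines}
\text{at least $q+1$ lines of $\Pi_x$ meet $D$ oddly.}
\end{equation}
Some of these lines are light. So if there is an odd block, then there is a light one. From now on let $D$ be light and odd.

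Call a line of $\Pi_x$ \emph{long} if it meets $D$ in at least three points, and let $a$ be the number of tangents at virtual points of $D$. By (B2), a long line contains at least one virtual point of $D$ and at most two other points of $D$. By (F1), there are therefore at most $a$ long lines, and at most $2a$ tangents at points of $D\cap[n]$. So (\ref{oddlines}) gives $a\ge q/4$.

A long line contains no point of $D\cap G$. By (F1), there are at most $\eta q$ tangents at any one point of $D$. Hence
\begin{equation}\label{tbig}
t(D)\ge\frac1{4\eta}.
\end{equation}

\medskip\noindent\emph{Step 2: odd blocks have many neighbors.}
Call two light blocks \emph{neighbors} if their intersection is a single virtual point. The lines in (\ref{oddlines}) cover more than $q^2/2$ points, and all but $o(q^2)$ of these are planar. By Step~1, each of these planar points lies on at least $q/4-o(q)$ neighbors of $D$. So every light odd block has at least $q^2/10$ neighbors, all of them light and odd.

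Let $\cD$ be a set of $\lfloor q^2/20\rfloor$ light odd blocks with the smallest values of $t$, and put $T=\sum_{D\in\cD}t(D)$. Each $D\in\cD$ has at least $q^2/20$ neighbors $B$ with $t(B)\ge t(D)$.

Consider the triples $(D,z,z')$ in which $D\in\cD$, and $z\in D$ and $z'\notin D$ are virtual points. There are at most $qT$ of them. Let $\nu(D,z,z')$ be the number of neighbors of $D$ containing $z$ and $z'$. Then
\begin{equation}\label{nulow}
\sum_{(D,z,z')}\nu(D,z,z')\ge\frac{q^2}{20}\sum_{D\in\cD}(t(D)-1)\ge\frac{q^2T}{40}.
\end{equation}

\medskip\noindent\emph{Step 3: an upper bound.}
Fix distinct virtual points $z$ and $z'$. By (B1), the blocks through both partition $G$. Suppose that $\lambda$ of them are light, let $W$ be the set of planar points on these, and put $p=|W|/|G|$. Then $\lambda(1-\eta)q\le p|G|$.

For a block $B\ni z$, let $\Delta(B,z,z')=|B\cap W|-p|B\cap G|$. Each planar point lies on $q+1$ blocks through $z$, and each pair of planar points lies on exactly one. Hence
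\begin{equation}\label{var}
\sum_{B\ni z}\Delta(B,z,z')^2=q|G|p(1-p)\le q^3.
\end{equation}
Let $(D,z,z')$ be one of our triples. The points of $D\cap W$ lie on distinct light blocks through $z$ and $z'$, and none of these blocks is a neighbor of $D$. So, with $\Delta=\Delta(D,z,z')$,
\[ \nu(D,z,z')\le\lambda-|D\cap W|\le\frac{p|G|}{(1-\eta)q}-p(1-\eta)q+|\Delta|\le3\eta q+|\Delta|. \]
There are at most $q^2$ pairs $(z,z')$. Summing over the triples, and using (\ref{nulow}), (\ref{var}) and the Cauchy--Schwarz inequality, we obtain
\[ \frac{q^2T}{40}\le3\eta q^2T+\sqrt{qT\cdot q^5}. \]
Thus $T\le2500q^2$. But (\ref{tbig}) gives $T\ge\lfloor q^2/20\rfloor/(4\eta)>10^4q^2$, a contradiction.
\end{proof}

\subsection{Restoring the missing blocks}

By Lemma~\ref{even}, we can extend the set of blocks to a maximal family $\cF$ of $(q+2)$-subsets of $X$, any two of which share $0$ or $2$ points. Suppose that a point $y$ lies in $q^2+q+1-f(y)$ members of $\cF$, and that a pair $\{y,w\}$ lies in $q+1-j(y,w)$ members. The members through a pair are otherwise disjoint, so $j(y,w)\ge0$. By (B1), $j(y,w)=0$ when $w\in G$. Double counting gives
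\[ \sum_{w\ne y}j(y,w)=(q+1)f(y). \]
If $y\in D\in\cF$, then every other member through $y$ meets $D$ in exactly one further point. Hence
\begin{equation}\label{jline}
\sum_{w\in D\setminus\{y\}}j(y,w)=f(y).
\end{equation}
Summing (\ref{jline}) over all $D\ni y$ yields $\sum_wj(y,w)^2=f(y)(q+f(y))$. By the Cauchy--Schwarz inequality,
\[ (q+1)^2f(y)^2\le|X\setminus G|\,f(y)(q+f(y)). \]
So $f(y)=o(q)$, uniformly in $y$.

Suppose that $f(y)>0$ for some $y$. Then
\[ \sum_wj(y,w)\bigl(2-j(y,w)\bigr)=f(y)(q+2-f(y))>0, \]
so $j(y,w)=1$ for some $w$. The $q$ members through $y$ and $w$ leave exactly $q$ points uncovered. Let $C$ consist of these points together with $y$ and $w$. Then $|C|=q+2$ and $C\notin\cF$. Modulo $2$, the indicator of $C$ is the sum of the indicators of $X$ and of these $q$ members. Therefore $C$ meets every member of $\cF$ in an even number of points.

By maximality, some $D\in\cF$ has $h=|C\cap D|\ge4$, and $h\le q+1$ because $C\ne D$. Choose $y'\in C\cap D$, and let $w'\in D\setminus C$. Each member through $y'$ and $w'$ contains a point of $C\setminus\{y'\}$, and $D$ contains $h-1$ such points. No point is counted twice, so
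\[ (q-j(y',w'))+(h-1)\le q+1. \]
That is, $j(y',w')\ge h-2$. Now (\ref{jline}) gives $f(y')\ge(q+2-h)(h-2)\ge q-1$, which contradicts $f(y')=o(q)$.

Thus $f$ vanishes identically, and
\[ (q+2)|\cF|=(q^2+q+2)(q^2+q+1). \]
The right side is congruent to $12$ modulo $q+2$. This is impossible for $q>10$, and Theorem~\ref{stable} is proved. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{step}}

\subsection{The case $r=3$}

Fix $0<\eps\le1$. Lemma~\ref{bigu} and Theorem~\ref{stable} show that
\[ \cp(q^2+\lceil\eps q\rceil+1,3)\ge(q+1)^3-O_\eps(q). \]
Since $\eps$ is arbitrary and $\cp(n,3)$ is non-decreasing, Theorem~\ref{step} follows for $r=3$.

For Theorem~\ref{main}, take $\gamma<1$ from Theorem~\ref{stable}, and then $\eps<1$ and $u_0\ge2$ from Lemma~\ref{smallu}. Write $n=q^2+u+1$ with $0\le u\le2q$, so that $n^{3/2}=q^3+\frac32uq+O(q)$. There are three cases.
\begin{itemize}
\item If $u>\eps q$, then Theorem~\ref{step} gives $\cp(n,3)\ge q^3+3q^2-O(q)$.
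\item If $u_0\le u\le\eps q$, then Lemma~\ref{smallu} and Theorem~\ref{stable} give $\cp(n,3)>q^3+2uq$.
\item If $u<u_0$, then Theorem~\ref{step}, applied with $q-1$ in place of $q$, gives $\cp(n,3)\ge q^3-O(q)$.
\end{itemize}
In each case $\cp(n,3)\ge n^{3/2}-O(\sqrt n)$.

\subsection{The case $r>3$}

We use the recursion of~\cite{AMMV}, keeping track of its second term. Put $a_r=r(r-3)/2$. We claim that if $r\ge4$, $\mu=\sqrt n+O(1)$ and
\[ \cp(n-1,r-1)\ge\mu^{r-1}\bigl(1-a_{r-1}/\mu-O(\mu^{-2})\bigr), \]
then $\cp(n,r)\ge\mu^r\bigl(1-a_r/\mu-O(\mu^{-2})\bigr)$.

Let $P$ be an optimal partition, with average clique size $k$. Each link is a clique partition of the $(r-1)$-sets of $n-1$ points. This and convexity give
\[ k|P|\ge n\cp(n-1,r-1)\qquad\text{and}\qquad |P|\binom kr\le\binom nr. \]
Consequently
\[ (k-1)(k-2)\cdots(k-r+1)\le(n/\mu)^{r-1}\bigl(1+a_{r-1}/\mu+O(\mu^{-2})\bigr). \]
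If $k\ge\mu/2$, then the left side is $(k-r/2)^{r-1}(1+O(\mu^{-2}))$. Since $n/\mu=\mu+O(1)$ and $a_{r-1}/(r-1)+r/2=r-2$, we get
\[ k\le\frac n\mu\Bigl(1+\frac{r-2}{\mu}+O(\mu^{-2})\Bigr). \]
This also holds trivially if $k<\mu/2$. The claim now follows from $|P|\ge n\cp(n-1,r-1)/k$ and $a_r=a_{r-1}+r-2$.

For Theorem~\ref{main}, take $\mu=\sqrt n$. For Theorem~\ref{step}, we may assume by monotonicity that $n=\lceil q^2+\eps q\rceil$, and we take $\mu=q+1$. In both cases Section~5.1 gives $\cp(n-r+3,3)\ge\mu^3-O(\mu)$. Applying the claim $r-3$ times completes the proofs. \qed

\section{Concluding remarks}

$\bullet$ {\bf The leading term.} We have neither proved nor disproved the conjecture of~\cite{AMMV} that $\cp(n,r)\sim n^{r/2}$. For fixed $r\ge4$ and large $n$, we know of no upper bound better than $1+\binom{n-1}{r-1}$, which comes from a clique of size $n-1$.

\medskip\noindent
$\bullet$ {\bf The second term for $r\ge4$.} A Steiner $(q^2+r-2,q+r-2,r)$-system would attain the first two terms in Theorem~\ref{main}. For $r\ge4$ such a system requires $q+2$ to divide $60$, so the theorem may well not be sharp. We were unable to make this obstruction stable. The proof of Lemma~\ref{glue} needs nuclei and fewer than $q+1$ deleted points, and these are no longer available.

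\medskip\noindent
$\bullet$ {\bf An exact bound for triples.} In view of (\ref{hms}), one may ask whether $\cp(n,3)\ge n\sqrt{n-1}$ for all large $n$. Theorem~\ref{main} falls short of this by $O(\sqrt n)$. Small values of $n$ must be excluded, since the extension of the plane of order $4$ gives $\cp(22,3)=77$.

\end{document}
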